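\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\mms}{m.m.s.}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\sfd}{\mathsf d}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\CGTD}{\mathsf{CGTD}}
\newcommand{\AVR}{\mathsf{AVR}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title{Isoperimetric gap and rigidity in noncompact $\MCP$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

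\begin{abstract}
We improve the isoperimetric inequality of Cavalletti and Manini for essentially
non-branching $\MCP(0,N)$ spaces with Euclidean volume growth: unless the space
is a half-line, their constant can be multiplied by $(N/(N-1))^{(N-1)/N}$.
This determines all the equality cases of their inequality. The proof rests on a
self-improvement of $\MCP(0,N)$ along needles that needs no differentiable structure.
We also show that the essentially non-branching assumption cannot be removed: without it
their inequality fails for every $N\geq 15$, and by an exponential factor for large $N$.
\end{abstract}

\section{Introduction}

This note concerns the isoperimetric problem in noncompact metric measure
spaces (\mms\ for short) satisfying the Measure-Contraction property $\MCP(0,N)$
\cite{Ohta,Sturm}. We ask which spaces are extremal for the known sharp
inequality, how much can be gained on all the others, and whether geodesics may be allowed to
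branch.

We first fix some notation. Let $(X,\sfd,\mm)$ satisfy $\MCP(0,N)$ with $N>1$. By the Bishop--Gromov
inequality the \emph{asymptotic volume ratio}
$$
\AVR_X:=\lim_{r\to\infty}\frac{\mm(B_r(x))}{\omega_N r^N},
\qquad \omega_N:=\frac{\pi^{N/2}}{\Gamma(1+N/2)},
$$
exists and does not depend on $x$. The space has \emph{Euclidean volume growth} if
$\AVR_X>0$. In that case, for a Borel set $E$ with $0<\mm(E)<\infty$, we set
$E^\ve:=\{\sfd(\cdot,E)\leq\ve\}$ and
$$
\mm^+(E):=\liminf_{\ve\to0}\frac{\mm(E^\ve)-\mm(E)}{\ve},
\qquad
\Q(E):=\frac{\mm^+(E)}{(N\omega_N\AVR_X)^{\frac1N}\,\mm(E)^{\frac{N-1}{N}}}.
$$

Under the stronger condition $\CD(0,N)$ the picture is well understood. The sharp
bound for bounded sets is $\Q(E)\geq N^{(N-1)/N}$, proved by Brendle \cite{Brendle} for manifolds and by
Balogh and Krist\'aly \cite{BK} in general. Its equality cases are studied in
\cite{Brendle,APPS,CMa2}. Under $\MCP(0,N)$ the best result we know of is the following
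theorem of Cavalletti and Manini.

\begin{theorem}[{\cite[Theorem 1.2]{CMa1}}]\label{T:CM}
If $(X,\sfd,\mm)$ is an essentially non-branching $\MCP(0,N)$ space with $N>1$ and Euclidean
volume growth, then $\Q(E)\geq1$ whenever $0<\mm(E)<\infty$. The constant $1$ is attained on a weighted half-line.
\end{theorem}

Rigidity was left open in \cite{CMa1}, the stated obstacle being the possibly nonlinear
infinitesimal structure of the space. Our main result says that the half-line is the only
space on which one can even come close to equality.

\begin{theorem}\label{T:main}
Let $(X,\sfd,\mm)$ be an essentially non-branching $\MCP(0,N)$ space with $N>1$ and Euclidean
volume growth. Assume that $(X,\sfd)$ is not isometric to $[0,\infty)$. Then $N\geq2$, and every
Borel set $E\subset X$ with $0<\mm(E)<\infty$ satisfies
\begin{equation}\label{E:main}
\mm^+(E)\geq\Big(\frac{N}{N-1}\Big)^{\frac{N-1}{N}}
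(N\omega_N\AVR_X)^{\frac1N}\,\mm(E)^{\frac{N-1}{N}}.
\end{equation}
For $N=2$ the constant is sharp. For $N>2$ it cannot be increased by a factor larger than
$(N/2)^{1/N}$.
\end{theorem}

For $N=2$, \eqref{E:main} is the sharp $\CD(0,2)$ inequality, now obtained from $\MCP(0,2)$. For every $N$
we deduce the full rigidity of Theorem \ref{T:CM}, with no boundedness assumption on the set.

\begin{theorem}\label{T:rigid}
In the setting of Theorem \ref{T:CM}, $\Q(E)=1$ if and only if there are $c,\ell>0$ such that, up to isometry,
$$
X=[0,\infty),\qquad \mm=c\,\max\{\ell,x\}^{N-1}\Leb^1,
$$
and $E$ is a subset of $[0,\ell]$ of full measure.
\end{theorem}

The Balogh--Krist\'aly inequality holds without any non-branching assumption, and one may hope that the
same is true of Theorem \ref{T:CM}. It is not.

\begin{theorem}\label{T:branch}
In each of the following cases there are an $\MCP(0,N)$ space with Euclidean volume growth, whose
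underlying metric space is a convex set in some $(\R^{k+1},|\cdot|_\infty)$ with $k\geq1$ and nonempty interior, and a compact set $E$
with the stated property:
\begin{enumerate}
\item $N>2$ and $\Q(E)=1$;
\item $N\geq15$ and $\Q(E)<1$;
\item $N\geq161$ and $\Q(E)\leq 3e^{-N/64}$.
\end{enumerate}
\end{theorem}

Let us comment on the proofs and on their sources.
Theorem \ref{T:CM} is proved by a scaling limit of localization, and we keep that scheme.
The new ingredient is Theorem \ref{T:needle}: unless $X$ is a one-dimensional manifold, the densities of the
needles satisfy
\begin{equation}\label{E:additive}
h((1-t)x_0+tx_1)\geq(1-t)^{N-1}h(x_0)+t^{N-1}h(x_1).
\end{equation}
The usual localization of $\MCP(0,N)$ gives only the maximum of the two terms on the right.
On smooth manifolds, inequalities of this type come from Jacobi field computations
\cite{BR}, and E.~Milman \cite[Section 7.1]{Milman} encoded them in his condition $\CGTD(K,N,n)$.
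Inequality \eqref{E:additive} is the case $K=0$, $n=2$. We prove it by contracting a bundle of needles once
from each end, in such a way that the two images are disjoint. Combining finite approximations of the target with
non-branching is an idea familiar from the construction of optimal maps \cite{CH}.

In Theorem \ref{T:general} we also find the sharp isoperimetric constant for spaces whose needles satisfy
$\CGTD(0,N,n)$, for all $1<n\leq N$. It interpolates between the constants of \cite{CMa1} and \cite{BK}, and it shows that
\eqref{E:main} is the best that \eqref{E:additive} alone can give.

The use of the sup-norm to build branching $\MCP$ spaces goes back to Ketterer and Rajala
\cite{KR}. Our examples are products of the extremal half-line with a small box whose measure has a
bottleneck. In case 2 the bottleneck is a model density of \cite{CS}.

Three questions remain open here. We do not determine the best constant in Theorem \ref{T:main} for $N>2$. For branching spaces,
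we do not know whether Theorem \ref{T:CM} holds when $N<15$, nor whether $\Q$ has some positive lower bound depending only on $N$.
The last question is close to the problem, posed in \cite{EB}, of a $(1,1)$-Poincar\'e inequality under $\MCP$.

Section \ref{S:prelim} collects the background. Section \ref{S:needle} proves \eqref{E:additive}.
Theorems \ref{T:main} and \ref{T:rigid} are proved in Section \ref{S:iso}, and Theorem \ref{T:branch} in Section \ref{S:branch}.

\section{Preliminaries}\label{S:prelim}

Throughout, $(X,\sfd)$ is a complete separable metric space with more than one point, $\mm$ is a Radon measure
with full support, and $N\in(1,\infty)$. Geodesics are minimizing and have constant speed. For geodesics
parametrized on $[0,1]$, ${\rm e}_t$ denotes evaluation at time $t$.

\subsection{Measure-Contraction Property}

As in \cite{CMa1}, we use Ohta's definition \cite{Ohta}.

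\begin{definition}\label{D:MCP}
The space $(X,\sfd,\mm)$ satisfies $\MCP(0,N)$ if for each $o\in X$ and each Borel set $A$ with $0<\mm(A)<\infty$
there is a measure $\Pi$ on the geodesics ending at $o$ such that $({\rm e}_0)_\sharp\Pi=\mm\llcorner_A$ and
$(1-t)^N({\rm e}_t)_\sharp\Pi\leq\mm$ for all $t\in[0,1]$.
\end{definition}

Such a space is proper and geodesic, and $\mm$ is doubling. It is \emph{essentially non-branching} \cite{RS} if every
$W_2$-optimal dynamical plan between absolutely continuous measures is concentrated on a set of geodesics in which no two
distinct elements share an initial segment. We shall need the following theorem of Schultz.

\begin{theorem}[{\cite[Section 3]{Schultz}}]\label{T:Schultz}
If an essentially non-branching $\MCP(0,N)$ space has a point at which $(\R,0)$ is the only Gromov--Hausdorff tangent, then it is a
one-dimensional manifold, possibly with boundary.
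\end{theorem}

A positive continuous function $h$ on an open interval $I$ is an \emph{$\MCP(0,N)$ density} if
\begin{equation}\label{E:MCPdens}
h((1-t)x_0+tx_1)\geq(1-t)^{N-1}h(x_0)\qquad\text{for all }x_0,x_1\in I,\ t\in[0,1].
\end{equation}
In that case $(\bar I,|\cdot|,h\Leb^1)$ satisfies $\MCP(0,N)$. If $I=\R$, \eqref{E:MCPdens} forces $h$ to be constant.
If $I=(0,\infty)$, it says that $h$ is non-decreasing and $h(x)/x^{N-1}$ is non-increasing.
Following \cite{Milman}, for $1<n\leq N$ we call $h$ a \emph{$\CGTD(0,N,n)$ density} if
\begin{equation}\label{E:CGTD}
h((1-t)x_0+tx_1)^{\frac1{n-1}}\geq(1-t)^{\frac{N-1}{n-1}}h(x_0)^{\frac1{n-1}}+t^{\frac{N-1}{n-1}}h(x_1)^{\frac1{n-1}}
\end{equation}
for all $x_0,x_1\in I$ and $t\in[0,1]$. This implies \eqref{E:MCPdens}.

\subsection{Localization in \texorpdfstring{$\MCP$}{MCP} spaces}

A $1$-Lipschitz function $u:X\to\R$ defines a closed partial order on $X$:
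$$
x\preceq_u y\quad\Longleftrightarrow\quad u(y)-u(x)=\sfd(x,y).
$$
Let $R_u(x)$ be the set of points comparable with $x$, and let $\T_u:=\{x: R_u(x)\neq\{x\}\}$.
Localization through $L^1$ optimal transport is due to Klartag \cite{Klartag} for manifolds and to Cavalletti and Mondino
\cite{CMo17} for $\CD$ spaces. We use the following version from \cite[Section 3]{CMo20}. The maximality of the needles in
item 2 is \cite[Theorem 7.10]{CMi}.

\begin{theorem}\label{T:loc}
Let $(X,\sfd,\mm)$ be an essentially non-branching $\MCP(0,N)$ space and let $u$ be $1$-Lipschitz with $\mm(\T_u)>0$.
There are a Borel probability measure $\qq$, concentrated on a set $Q\subset X$, and, depending measurably on $\alpha\in Q$,
open intervals $I_\alpha$, unit speed geodesics $\gamma_\alpha:I_\alpha\to X$ and $\MCP(0,N)$ densities $h_\alpha$ on $I_\alpha$ such that:
\begin{enumerate}
\item the \emph{needles} $X_\alpha:=\gamma_\alpha(I_\alpha)$ are pairwise disjoint and
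$$
\mm\llcorner_{\T_u}=\int_Q(\gamma_\alpha)_\sharp(h_\alpha\Leb^1)\,\qq(d\alpha);
$$
\item $u(\gamma_\alpha(r))=r$ for all $r\in I_\alpha$, and $R_u(x)=\overline{X_\alpha}$ for all $x\in X_\alpha$.
\end{enumerate}
\end{theorem}

In particular $R_u(x)$ is totally ordered whenever $x$ lies on a needle. We record one consequence.

\begin{lemma}\label{L:shift}
Let $X$ be as in Theorem \ref{T:loc}, let $v$ be the distance from a nonempty compact set, and let $0<\tau<L$.
There is a measurable map $\Phi$, defined $\mm$-a.e.\ on $\{v\geq L\}$, such that $x$ and $\Phi(x)$ lie on the same needle of $v$,
$v(\Phi(x))=v(x)-\tau$, and
$$
(1-\tau/L)^{N-1}\,\Phi_\sharp\big(\mm\llcorner_{\{v\geq L\}}\big)\leq\mm .
$$
\end{lemma}

\begin{proof}
If $v(x)>0$, then $R_v(x)$ contains a point of the compact set nearest to $x$. Hence $\{v>0\}\subset\T_v$ and $\inf I_\alpha=0$ for all $\alpha$.
Set $\Phi(\gamma_\alpha(r)):=\gamma_\alpha(r-\tau)$ for $r\geq L$. By \eqref{E:MCPdens},
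$h_\alpha(r-\tau)\geq(1-\tau/r)^{N-1}h_\alpha(r)\geq(1-\tau/L)^{N-1}h_\alpha(r)$, and it remains to integrate.
\end{proof}

\section{Self-improvement of the localization}\label{S:needle}

In this section $(X,\sfd,\mm)$ is an essentially non-branching $\MCP(0,N)$ space that is \emph{not} a one-dimensional
manifold, with or without boundary. No volume growth is assumed. The hypothesis on the dimension enters only through the next lemma.

\begin{lemma}\label{L:shadow}
For any two distinct points $s,p\in X$, the set
$$
\Sigma(s,p):=\{y\in X:\sfd(s,y)=\sfd(s,p)+\sfd(p,y)\}
$$
is $\mm$-negligible.
\end{lemma}

\begin{proof}
Apply Theorem \ref{T:loc} to $v=\sfd(s,\cdot)$ and fix a midpoint $z$ of $s$ and $p$. If $y\in\Sigma(s,p)\cap X_\alpha$, then
$s,z,p\in R_v(y)=\overline{X_\alpha}$, and so $z\in X_\alpha$. Thus at most one needle meets $\Sigma(s,p)$.

Suppose that $\mm(\Sigma(s,p))>0$. Then this needle has positive measure. Since $\mm$ is doubling, it contains a density point $x$, and
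$\sup_{y\in B_r(x)}\sfd(y,X_\alpha)=o(r)$ as $r\to0$. The only tangent of $X$ at $x$ is therefore $(\R,0)$, which contradicts Theorem \ref{T:Schultz}.
\end{proof}

\begin{theorem}\label{T:needle}
For every $1$-Lipschitz function $u$ with $\mm(\T_u)>0$, the density $h_\alpha$ satisfies \eqref{E:additive} for $\qq$-a.e.\ $\alpha\in Q$.
In particular $N\geq2$.
\end{theorem}

\begin{proof}
Suppose that \eqref{E:additive} fails on a set of positive $\qq$-measure. The densities are continuous, so there are rational numbers
$a<c<b$ and $0<\eta_0<(c-a)/2$, and a set $Q'$ with $\qq(Q')>0$, such that every $\alpha\in Q'$ satisfies
$J:=[a-\eta_0,b+2\eta_0]\subset I_\alpha$ and
\begin{equation}\label{E:contra}
h_\alpha(c)<\lambda^{N-1}h_\alpha(a)+(1-\lambda)^{N-1}h_\alpha(b),\qquad \lambda:=\frac{b-c}{L},\quad L:=b-a .
\end{equation}
By Lusin's theorem we may assume that $Q'$ is compact and that, on $Q'\times J$, the map $(\alpha,r)\mapsto\gamma_\alpha(r)$ is continuous and
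$h_\alpha(r)$ is bounded. For a compact interval $J'\subset J$, the set $K(J'):=\{\gamma_\alpha(r):\alpha\in Q',\ r\in J'\}$ is then compact, and
\begin{equation}\label{E:slab}
\mm(K(J'))=\int_{Q'}\int_{J'}h_\alpha(r)\,dr\,\qq(d\alpha).
\end{equation}
Write $K_r:=K(\{r\})$. Fix $\eta\in(0,\eta_0)$ and put
$$
A:=K([a-\eta,a]),\qquad Z:=K([c-\eta,c]),\qquad B:=K([b+\eta,b+2\eta]).
$$
We shall move $A$ and $B$ into a small neighbourhood of $Z$ with disjoint images.

\smallskip
{\bf Step 1.} The distances from the two slices.\\
Let $v:=\sfd(\cdot,K_b)$ and $w:=\sfd(\cdot,K_a)$. We claim that
\begin{equation}\label{E:follow}
\begin{aligned}
x=\gamma_\alpha(r)\in A,\ z\preceq_v x\quad&\Longrightarrow\quad v(x)=b-r,\quad z=\gamma_\alpha(b-v(z)),\\
y=\gamma_\alpha(r)\in B,\ z\preceq_w y\quad&\Longrightarrow\quad w(y)=r-a,\quad z=\gamma_\alpha(a+w(z)).
\end{aligned}
\end{equation}
Indeed, $v\geq b-u$ on $X$, with equality at $x$. Hence
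$$
\sfd(x,z)=v(x)-v(z)\leq u(z)-u(x)\leq\sfd(x,z).
$$
So $z\in R_u(x)=\overline{X_\alpha}$ and $u(z)=b-v(z)\in[r,b]$. This proves the first line, and the second is symmetric.

\smallskip
{\bf Step 2.} Two contractions.\\
Let $Y_k\subset K_b$ be finite and $1/k$-dense in $K_b$, and let $v_k:=\sfd(\cdot,Y_k)$. Then $v\leq v_k\leq v+1/k$, and in particular
$v_k\geq L$ on $A$. Consider the compact set
$$
S_k:=\{s\in X: v_k(s)=L\ \text{ and }\ s\preceq_{v_k}x\text{ for some }x\in A\}.
$$
A geodesic from a point of $K_a$ to a nearest point of $Y_k$ meets $S_k$ within distance $1/k$ of its origin.
Conversely, any limit point $s$ of a sequence $s_k\in S_k$ satisfies $v(s)=L$ and $s\preceq_v x$ for some $x\in A$, so $s\in K_a$ by \eqref{E:follow}.
Thus $S_k\to K_a$ in the Hausdorff distance, and $w_k:=\sfd(\cdot,S_k)$ converges uniformly to $w$.
From now on $k$ is so large that $w_k>L$ on $B$ and $\eta+1/k<c-a$.

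Apply Lemma \ref{L:shift} to $v_k$ with $\tau=c-a$, and to $w_k$ with $\tau=b-c+2\eta$. Both numbers are smaller than $L$. Calling the resulting maps
$\Phi_k$ and $\Psi_k$, we obtain
$$
\mu_k:=\lambda^{N-1}(\Phi_k)_\sharp(\mm\llcorner_A)\leq\mm,\qquad
\nu_k:=\Big(1-\lambda-\frac{2\eta}{L}\Big)^{N-1}(\Psi_k)_\sharp(\mm\llcorner_B)\leq\mm .
$$
If $x_k\in A$ and $z$ is a limit point of $\Phi_k(x_k)$, then $z\preceq_v x$ and $\sfd(z,x)=c-a$ for some $x\in A$. Hence $z\in Z$ by \eqref{E:follow}.
In the same way, limit points of $\Psi_k(y_k)$ with $y_k\in B$ belong to $Z$. So for each $\ve>0$, both $\mu_k$ and $\nu_k$ are concentrated on $Z^\ve$ when $k$ is large.

\smallskip
{\bf Step 3.} The measures $\mu_k$ and $\nu_k$ are mutually singular.\\
Since $v_k=L$ on $S_k$, we have $w_k\geq L$ on $Y_k$. Define the finite set $P_k:=\{p\in Y_k:w_k(p)=L\}$ and the closed set
$$
F_k:=\{z\in X: z\preceq_{w_k}p\text{ for some }p\in P_k\}.
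$$

Let $z=\Phi_k(x)$ with $x\in A$. Then $v_k(z)\leq L+\eta+1/k-(c-a)<L\leq v_k(x)$. A geodesic from $x$ to $z$ therefore contains a point
$s\in S_k$, and $\sfd(s,z)=L-v_k(z)$. If $p\in Y_k$ is nearest to $z$, then
$$
L\leq w_k(p)\leq w_k(z)+\sfd(z,p)\leq\sfd(s,z)+v_k(z)=L .
$$
Hence $p\in P_k$ and $z\preceq_{w_k}p$. This shows that $\mu_k$ is concentrated on $F_k$.

Now let $y\in B$ and suppose that $z=\Psi_k(y)$ satisfies $z\preceq_{w_k}p$ for some $p\in P_k$. The point $z$ lies on a needle of $w_k$, so the set
$R_{w_k}(z)$, which contains $p$ and $y$, is totally ordered. As $w_k(p)=L<w_k(y)$, it follows that $p\preceq_{w_k}y$.
Fix a point $s_p\in S_k$ nearest to $p$. Then
$$
\sfd(s_p,y)\geq w_k(y)=\sfd(s_p,p)+\sfd(p,y),
$$
that is, $y\in\Sigma(s_p,p)$. Since $P_k$ is finite, Lemma \ref{L:shadow} gives $\nu_k(F_k)=0$.

\smallskip
{\bf Step 4.} Conclusion.\\
By Steps 2 and 3, $\mu_k+\nu_k\leq\mm\llcorner_{Z^\ve}$ for large $k$. Taking total masses and letting $\ve\to0$, we find
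$$
\lambda^{N-1}\mm(A)+\Big(1-\lambda-\frac{2\eta}{L}\Big)^{N-1}\mm(B)\leq\mm(Z).
$$
Divide by $\eta$ and let $\eta\to0$. By \eqref{E:slab} and dominated convergence,
$$
\int_{Q'}\big(\lambda^{N-1}h_\alpha(a)+(1-\lambda)^{N-1}h_\alpha(b)\big)\,\qq(d\alpha)\leq\int_{Q'}h_\alpha(c)\,\qq(d\alpha),
$$
which contradicts \eqref{E:contra}.

For the last assertion, let $u$ be the distance from a point. Taking $t=1/2$ and $x_1\to x_0$ in \eqref{E:additive} gives $1\geq2^{2-N}$.
\end{proof}

\section{Isoperimetric inequalities in \texorpdfstring{$\MCP(0,N)$}{MCP(0,N)}}\label{S:iso}

For $1<n\leq N$ we set
$$
\beta_{N,n}:=\int_0^1\Big(1-r^{\frac{N-1}{n-1}}\Big)^{n-1}dr,\qquad
C_{N,n}:=N^{\frac1N}\beta_{N,n}^{-\frac{N-1}{N}} .
$$
Note that $\beta_{N,n}\to1$ as $n\to1$, that $\beta_{N,2}=(N-1)/N$, and that $\beta_{N,N}=1/N$.

\subsection{Proof of the main inequality}

We begin with sets of small relative measure in an interval.

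\begin{lemma}\label{L:1d}
For $1<n\leq N$ and $\delta\in(0,1/2)$ there is $\theta=\theta(N,n,\delta)>0$ with the following property. Let $h$ be a $\CGTD(0,N,n)$ density on an open interval
$I$ of finite length $L$, let $\mu=h\Leb^1$, and let $F\subset I$ be relatively closed with $\mu(F)\leq\theta\mu(I)$. Then, in the space $(I,|\cdot|,\mu)$,
$$
\mu^+(F)\geq(1-\delta)^N\,\frac{C_{N,n}}{L}\,\mu(I)^{\frac1N}\mu(F)^{\frac{N-1}{N}}.
$$
\end{lemma}

\begin{proof}
By scaling we may assume that $I=(0,1)$ and $\mu(I)=1$. Contracting towards $1$ in \eqref{E:MCPdens} gives $\mu((\delta,1))\geq(1-\delta)^N$. So there is
$y\in(\delta,1)$ with $h(y)\geq(1-\delta)^NNy^{N-1}$.

Let $0<s<x\leq\delta^2$ and write $x=(1-t)s+ty$. Then $1-t\geq1-\delta$ and $t\geq(x-s)/y$. With $H:=(1-\delta)^{-N}h(x)$, inequality \eqref{E:CGTD} yields
$$
H^{\frac1{n-1}}\geq h(s)^{\frac1{n-1}}+\big(N(x-s)^{N-1}\big)^{\frac1{n-1}}.
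$$
Solving for $h(s)$ and integrating, we get
$$
\mu((0,x))\leq\int_0^\infty\Big(H^{\frac1{n-1}}-(Nr^{N-1})^{\frac1{n-1}}\Big)_+^{n-1}dr=\beta_{N,n}\,H\,(H/N)^{\frac1{N-1}}.
$$
Equivalently,
\begin{equation}\label{E:end}
h(x)\geq(1-\delta)^NC_{N,n}\,\mu((0,x))^{\frac{N-1}{N}}\qquad\text{for }0<x\leq\delta^2 .
\end{equation}
The symmetric estimate holds near $1$.

Since $h\geq1$ at some point, \eqref{E:MCPdens} gives $h\geq\kappa:=\delta^{2(N-1)}$ on $M:=[\delta^2,1-\delta^2]$. Choose $\theta<\kappa/2$ with
$C_{N,n}\theta^{(N-1)/N}\leq\kappa$. Then $F$ does not contain $M$. If $F$ meets $M$, some $x\in F\cap M$ is an endpoint of a component of $I\setminus F$, so
$\mu^+(F)\geq h(x)\geq\kappa$ and we are done.

Otherwise $F=F_0\cup F_1$ with $F_0\subset(0,\delta^2)$ and $F_1\subset(1-\delta^2,1)$. Then $\mu^+(F)\geq h(\max F_0)+h(\min F_1)$, where a term is omitted if the
corresponding set is empty. We conclude by \eqref{E:end}, its symmetric version, and the subadditivity of $r\mapsto r^{(N-1)/N}$.
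\end{proof}

\begin{theorem}\label{T:general}
Let $(X,\sfd,\mm)$ be an essentially non-branching $\MCP(0,N)$ space with Euclidean volume growth, and let $1<n\leq N$. Assume that, for every $1$-Lipschitz function, $\qq$-a.e.\
$h_\alpha$ in Theorem \ref{T:loc} is a $\CGTD(0,N,n)$ density. Then
\begin{equation}\label{E:general}
\Q(E)\geq\beta_{N,n}^{-\frac{N-1}{N}}\qquad\text{whenever }0<\mm(E)<\infty .
\end{equation}
Under these assumptions \eqref{E:general} is sharp for every $N$ and $n$.
\end{theorem}

\begin{proof}
We prove the inequality here and its sharpness in Section \ref{Ss:sharp}.

\smallskip
{\bf Step 1.} Compact sets.\\
Let $E$ be compact with diameter $D$, let $x_0\in E$ and $R>D$, and put $G:=B_R(x_0)\setminus E$ and $\lambda:=\mm(E)/\mm(G)$.
Fix $\delta\in(0,1/2)$ and take $R$ so large that $\lambda\leq\theta(N,n,\delta)$.
By Kantorovich duality there are a coupling $\pi$ of $\mm\llcorner_E$ and $\lambda\mm\llcorner_G$ and a $1$-Lipschitz function $u$ such that $x\preceq_u y$ for $\pi$-a.e.\ $(x,y)$.
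We apply Theorem \ref{T:loc} to $u$.

Since $E\cap G=\emptyset$, almost every point of $E\cup G$ belongs to $\T_u$. So for $\pi$-a.e.\ $(x,y)$, each of $x$ and $y$ lies on a needle. The two needles coincide, because
both contain any midpoint of $x$ and $y$.

Put $\mu_\alpha:=h_\alpha\Leb^1$ and $F_\alpha:=\gamma_\alpha^{-1}(E)$. If $F_\alpha\neq\emptyset$, let
$$
e_\alpha:=\inf F_\alpha,\qquad J_\alpha:=I_\alpha\cap(e_\alpha,e_\alpha+R+D),
$$
and otherwise let $J_\alpha:=\emptyset$. Then $F_\alpha\setminus J_\alpha$ contains at most one point. Every point of $G$ is at distance less than $R+D$ from every point of $E$.
Hence $\pi$ sends the mass of $E\cap X_\alpha$ into $\gamma_\alpha(J_\alpha)$, and for every measurable $Q'\subset Q$
$$
\int_{Q'}\mu_\alpha(F_\alpha)\,\qq(d\alpha)\leq\lambda\int_{Q'}\mu_\alpha(J_\alpha)\,\qq(d\alpha).
$$
It follows that $\mu_\alpha(F_\alpha)\leq\lambda\mu_\alpha(J_\alpha)$ for $\qq$-a.e.\ $\alpha$. By Fatou's lemma and Lemma \ref{L:1d}, applied on $J_\alpha$,
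\begin{align*}
\mm^+(E)&\geq\int_Q(\mu_\alpha\llcorner_{J_\alpha})^+(F_\alpha\cap J_\alpha)\,\qq(d\alpha)
\geq\frac{(1-\delta)^NC_{N,n}}{(R+D)\,\lambda^{1/N}}\int_Q\mu_\alpha(F_\alpha)\,\qq(d\alpha)\\
&=(1-\delta)^NC_{N,n}\,\frac{\mm(G)^{1/N}}{R+D}\,\mm(E)^{\frac{N-1}{N}}.
\end{align*}
As $R\to\infty$, the quotient $\mm(G)^{1/N}/(R+D)$ tends to $(\omega_N\AVR_X)^{1/N}$. Letting $\delta\to0$ gives \eqref{E:general}.

\smallskip
{\bf Step 2.} General sets.\\
We may assume that $\mm^+(E)<\infty$. Then $\mm(\bar E\setminus E)=0$ and $\mm^+(\bar E)=\mm^+(E)$, so we may also assume that $E$ is closed. The sets
$E_r:=E\cap\{\sfd(x_0,\cdot)\leq r\}$ are compact, and
$$
(E_r)^\ve\setminus E_r\subset(E^\ve\setminus E)\cup(E_{r+\ve}\setminus E_r).
$$
The function $f(r):=\mm(E_r)$ is monotone and bounded, so it has points of differentiability $r_j\to\infty$ with $f'(r_j)\to0$. Since
$\mm^+(E_{r_j})\leq\mm^+(E)+f'(r_j)$, we conclude by applying Step 1 to $E_{r_j}$.
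\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{T:main}]
The space $X$ is complete, geodesic and unbounded. If it were a one-dimensional manifold, it would be isometric to $[0,\infty)$ or to $\R$. The first case is excluded by assumption.
In the second, Theorem \ref{T:loc} applied to the coordinate function shows that $\mm$ has an $\MCP(0,N)$ density on $\R$. This density is constant, and so $\AVR_X=0$.

Therefore Theorem \ref{T:needle} applies. It gives $N\geq2$ and the hypothesis of Theorem \ref{T:general} with $n=2$. As $\beta_{N,2}=(N-1)/N$, we obtain \eqref{E:main}.
\end{proof}

\subsection{Sharpness}\label{Ss:sharp}

We first show that \eqref{E:general} is attained. Let $\kappa:=\frac{N-1}{n-1}\geq1$ and
$$
f(x):=\begin{cases}1-(1-x)^\kappa&\text{if }0\leq x\leq1,\\ x^\kappa&\text{if }x\geq1.\end{cases}
$$
To see that $f^{n-1}$ is a $\CGTD(0,N,n)$ density on $(0,\infty)$, we must check that
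$$
f(x)\geq\lambda^\kappa f(a)+(1-\lambda)^\kappa f(b)\qquad\text{for }0<a<b,\quad\lambda\in(0,1),\quad x=\lambda a+(1-\lambda)b .
$$
If $b\leq1$ this follows from concavity, and if $a\geq1$ from the superadditivity of $r\mapsto r^\kappa$. If $a<1<b$, the right-hand side equals
$\Delta(\lambda)+(x-\lambda a)^\kappa$, where $\Delta(r):=r^\kappa-(r-\lambda a)^\kappa$ is non-decreasing for $r\geq\lambda a$. For $x\geq1$ we conclude from $\Delta(\lambda)\leq\Delta(x)$.
For $x<1$ we use $\Delta(\lambda)\leq\Delta(1)$ together with $(1-x)^\kappa+(x-\lambda a)^\kappa\leq(1-\lambda a)^\kappa$.

Thus $([0,\infty),|\cdot|,f^{n-1}\Leb^1)$ satisfies the hypotheses of Theorem \ref{T:general}, with $N\omega_N\AVR_X=1$. The set $E=[0,1]$ has
$\mm(E)=\beta_{N,n}$ and $\mm^+(E)=1$, which is equality in \eqref{E:general}.

\smallskip
We turn to the last two assertions of Theorem \ref{T:main}. For $N\geq2$ and $\sigma>0$, equip the convex set
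$$
X_\sigma:=\{(x,y)\in\R^2: x\geq0,\ |y|\leq\sigma(x+N/2-1)\}
$$
with the Euclidean distance and the measure $\mm=\max\{1,x\}^{N-2}\Leb^2$. This space is non-branching. A homothety of ratio $1-t$ centred in $X_\sigma$ has Jacobian $(1-t)^2$ and
multiplies the weight by at least $(1-t)^{N-2}$, so $\MCP(0,N)$ holds. For $E=X_\sigma\cap\{x\leq1\}$ we have
$$
\mm(E)=\sigma(N-1),\qquad\mm^+(E)=\sigma N,\qquad N\omega_N\AVR_{X_\sigma}=\int_{-\arctan\sigma}^{\arctan\sigma}\cos^{N-2}\varphi\,d\varphi .
$$
Hence $\Q(E)^N\to\frac N2\big(\frac N{N-1}\big)^{N-1}$ as $\sigma\to0$. This completes the proof of Theorem \ref{T:main}.

\subsection{Rigidity}

\begin{proof}[Proof of Theorem \ref{T:rigid}]
For the spaces and sets in the statement, $N\omega_N\AVR_X=c$, $\mm(E)=c\ell^N$ and $\mm^+(E)=c\ell^{N-1}$. So $\Q(E)=1$.

Conversely, let $\Q(E)=1$. By Theorem \ref{T:main}, $X=[0,\infty)$. By Theorem \ref{T:loc}, $\mm=h\Leb^1$, where $h$ is non-decreasing and $h(x)/x^{N-1}$ is non-increasing with limit
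$c:=N\omega_N\AVR_X$. As $\mm^+(E)<\infty$, we have $\mm(\bar E\setminus E)=0$ and $\mm^+(\bar E)=\mm^+(E)$.

If $x>0$ is the left endpoint of a component of $X\setminus\bar E$, then $\mm^+(E)\geq h(x)\geq cx^{N-1}$. These endpoints therefore form a bounded set. Since $\bar E$ has finite measure it contains no
half-line, and so $\bar E$ is bounded. With $\ell:=\max\bar E>0$,
$$
c\,\mm(E)^{N-1}\leq c\,\ell^{N-1}h(\ell)^{N-1}\leq h(\ell)^N\leq\mm^+(E)^N .
$$
All three inequalities must be equalities. The first shows that $h$ is constant on $(0,\ell]$ and that $E$ has full measure in $[0,\ell]$. The second gives $h(\ell)=c\ell^{N-1}$, and hence
$h(x)=cx^{N-1}$ for all $x\geq\ell$.
\end{proof}

\section{Branching spaces}\label{S:branch}

In a product with the sup-distance, a geodesic may postpone its motion in a short factor until it is close to its endpoint. The dimension of that factor is then felt only at small scales,
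where the extremal half-line has room to spare. The next proposition makes this precise.

\begin{proposition}\label{P:product}
Let $1>\delta_1>\dots>\delta_k>0$ and $b\geq0$ satisfy
\begin{equation}\label{E:budget}
b+k\leq(1-\delta_1)(N-1).
\end{equation}
Let $F:=\prod_{j=1}^k[0,\delta_j]$ and $\nu:=g\Leb^k\llcorner_F$, with $g$ positive and continuous. Assume that
\begin{equation}\label{E:fibre}
g(y'+\lambda(y-y'))\geq\lambda^b g(y)\qquad\text{for all }\lambda\in(0,1)
\end{equation}
whenever $y,y'\in F$ and, for some $i$, $|y-y'|_\infty\leq\delta_i$ and $y_j=y'_j$ for all $j>i$. Then
$$
X:=[0,\infty)\times F,\qquad\sfd(p,p'):=|p-p'|_\infty,\qquad\mm:=\big(\max\{1,x\}^{N-1}\Leb^1\big)\otimes\nu
$$
satisfies $\MCP(0,N)$ and has Euclidean volume growth. For every closed $F'\subset F$ with $\nu(F')>0$,
\begin{equation}\label{E:quotient}
\Q([0,1]\times F')=\Big(\frac{\nu(F')}{\nu(F)}\Big)^{\frac1N}\Big(1+\frac{\nu^+(F')}{\nu(F')}\Big).
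\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1.} The contraction.\\
Write points as $p=(p_0,\dots,p_k)$, and set $\delta_0:=\infty$ and $\delta_{k+1}:=0$. Fix $o\in X$. For $p\neq o$, $\rho:=\sfd(p,o)$ and $r\in[0,\rho]$, define $p(r)\in X$ by
$$
p_j(r):=o_j+\frac{\min\{r,\delta_j\}}{\min\{\rho,\delta_j\}}\,(p_j-o_j),\qquad j=0,\dots,k .
$$
Since $|p_j-o_j|\leq\min\{\rho,\delta_j\}$, the curve $r\mapsto p(r)$ is $1$-Lipschitz. It joins $o$ to $p$ in time $\rho$, so it is a unit speed geodesic.

For $\lambda\in(0,1]$ let $T_\lambda(p):=p(\lambda\rho)$. This map is locally Lipschitz on $X\setminus\{o\}$. It is injective, because $\sfd(T_\lambda(p),o)=\lambda\rho$ determines $\rho$ and hence $p$.
Near almost every point, $\rho=|p_i-o_i|$ for a single index $i$. There $T_\lambda$ multiplies $p_i-o_i$ by $\lambda$, and each other $p_j-o_j$ by a factor depending only on $p_i$.
The Jacobian matrix is thus triangular after reordering the coordinates, and
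$$
\det DT_\lambda(p)=\frac{J(\lambda\rho)}{J(\rho)},\qquad J(r):=\prod_{j=0}^k\min\{r,\delta_j\}.
$$

{\bf Step 2.} The density estimate.\\
Put $\phi(x):=\max\{1,x\}^{N-1}$ and $y(r):=(p_1(r),\dots,p_k(r))$. We claim that
\begin{equation}\label{E:monotone}
r\longmapsto r^{-N}J(r)\,\phi(p_0(r))\,g(y(r))\quad\text{is non-increasing on }(0,\rho].
\end{equation}
For $r\geq\delta_1$, both $J(r)/r$ and $y(r)$ are constant, while $\phi(p_0(r))/r^{N-1}$ is non-increasing because $\phi$ satisfies \eqref{E:MCPdens}.

For $r\leq\delta_1$, each of the three functions
$$
\frac{J(r)}{r^{k+1}},\qquad\frac{\phi(p_0(r))}{r^{(N-1)\delta_1}},\qquad\frac{g(y(r))}{r^b}
$$
is non-increasing. This is clear for the first. For the second it holds because $\log\phi$ is $(N-1)$-Lipschitz and $|p_0'(r)|\leq1$. For the third, on each interval
$[\delta_{i+1},\delta_i]\cap(0,\rho]$ we apply \eqref{E:fibre} with $y=y(r)$ and $y'=(o_1,\dots,o_i,p_{i+1},\dots,p_k)$.
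By \eqref{E:budget} the three exponents add up to at most $N$, and \eqref{E:monotone} follows.

By \eqref{E:monotone} and the area formula, $\mm(T_\lambda(A))\geq\lambda^N\mm(A)$ for every Borel set $A\subset X\setminus\{o\}$. As $T_\lambda$ is injective, this means that $\lambda^N(T_\lambda)_\sharp\mm\leq\mm$.
So the geodesics $t\mapsto T_{1-t}(p)$ verify Definition \ref{D:MCP}.

\smallskip
{\bf Step 3.} The quotient.\\
Clearly $N\omega_N\AVR_X=\nu(F)$. For $E=[0,1]\times F'$ we have $E^\ve=[0,1+\ve]\times(F')^\ve$. Hence $\mm(E)=\nu(F')$ and $\mm^+(E)=\nu(F')+\nu^+(F')$, which gives \eqref{E:quotient}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:branch}]
We apply Proposition \ref{P:product} three times, always with $E=[0,1]\times F'$.

\smallskip
{\bf Case 1.} For $N>2$ take $k=1$, $b=0$, $\delta_1=\frac{N-2}{N-1}$, $g=1$ and $F'=F$. Then $\Q(E)=1$.

\smallskip
{\bf Case 2.} For $N\geq15$ take
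$$
k=1,\qquad\delta_1=\tfrac17,\qquad b=\tfrac67(N-1)-1,\qquad g(y)=\max\{7y,1-7y\}^b,\qquad F'=[0,\tfrac1{14}].
$$
Then \eqref{E:budget} is an equality, and \eqref{E:fibre} holds because $7y$ and $1-7y$ are affine and non-negative on $F$. We have $\nu(F')=\nu(F)/2$ and
$$
\chi:=\frac{\nu^+(F')}{\nu(F')}=\frac{14(b+1)}{2^{b+1}-1}=\frac{12(N-1)}{2^{6(N-1)/7}-1}.
$$
At $N=15$ we get $N\chi=2520/4095=8/13$. For $N\geq15$ the logarithmic derivative of $N\chi$ is at most $\frac1N+\frac1{N-1}-\frac67\log2<0$. Since $8/13<\log2$, \eqref{E:quotient} gives
$$
\Q(E)^N=\tfrac12(1+\chi)^N\leq\tfrac12e^{8/13}<1 .
$$

{\bf Case 3.} For $N\geq161$ take
$$
k=\Big\lfloor\frac{N-1}4\Big\rfloor,\qquad\delta_j=2^{-j},\qquad a=\frac{N-1}8\geq20,\qquad b=2a,
$$
so that \eqref{E:budget} holds. Let $\mathbb P$ be the normalized Lebesgue measure on $F$, and set
$$
Z(y):=\sum_{j=1}^k2^jy_j,\qquad\nu:=e^{a|Z-k/4|}\,\mathbb P,\qquad F':=\{Z\leq k/4\}.
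$$
For $y,y'$ as in \eqref{E:fibre},
$$
|Z(y)-Z(y'+\lambda(y-y'))|\leq(1-\lambda)\sum_{j\leq i}2^{j-i}\leq2\log(1/\lambda),
$$
so \eqref{E:fibre} holds too. Under $\mathbb P$, the function $Z$ is a sum of $k$ independent variables uniformly distributed on $[0,1]$. Therefore
$$
M:=\int e^{a(k/4-Z)}\,d\mathbb P=\Big(\frac{e^{a/4}(1-e^{-a})}{a}\Big)^k\geq4^k,\qquad M-1\leq\nu(F')\leq M .
$$
Since $Z$ and $k-Z$ have the same law,
$$
\nu(F)\geq\int e^{a(Z-k/4)}\,d\mathbb P=e^{ak/2}M .
$$
Finally, $Z$ is $2^{k+1}$-Lipschitz and its law has density at most $1$, so $\nu^+(F')\leq2^{k+1}\leq\nu(F')$. From \eqref{E:quotient} and
$ak\geq(N-1)(N-5)/32\geq N(N-6)/32$ we conclude that
$$
\Q(E)\leq2e^{-ak/(2N)}\leq2e^{-(N-6)/64}\leq3e^{-N/64}.\qedhere
$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{APPS} G.~Antonelli, E.~Pasqualetto, M.~Pozzetta and D.~Semola,
Asymptotic isoperimetry on non collapsed spaces with lower Ricci bounds, arXiv:2208.03739.

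\bibitem{BK} Z.~M.~Balogh and A.~Krist\'aly,
Sharp isoperimetric and Sobolev inequalities in spaces with nonnegative Ricci curvature, \emph{Math. Ann.} 385 (2023).

\bibitem{BR} D.~Barilari and L.~Rizzi,
Sub-Riemannian interpolation inequalities, \emph{Invent. Math.} 215 (2019).

\bibitem{Brendle} S.~Brendle,
Sobolev inequalities in manifolds with nonnegative curvature, \emph{Comm. Pure Appl. Math.} 76 (2023).

\bibitem{CH} F.~Cavalletti and M.~Huesmann,
Existence and uniqueness of optimal transport maps, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 32 (2015).

\bibitem{CMa1} F.~Cavalletti and D.~Manini,
Isoperimetric inequality in noncompact $\MCP$ spaces, arXiv:2110.07528.

\bibitem{CMa2} F.~Cavalletti and D.~Manini,
Rigidities of isoperimetric inequality under nonnegative Ricci curvature, arXiv:2207.03423.

\bibitem{CMi} F.~Cavalletti and E.~Milman,
The globalization theorem for the Curvature-Dimension condition, \emph{Invent. Math.} 226 (2021).

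\bibitem{CMo17} F.~Cavalletti and A.~Mondino,
Sharp and rigid isoperimetric inequalities in metric-measure spaces with lower Ricci curvature bounds, \emph{Invent. Math.} 208 (2017).

\bibitem{CMo20} F.~Cavalletti and A.~Mondino,
New formulas for the Laplacian of distance functions and applications, \emph{Anal. PDE} 13 (2020).

\bibitem{CS} F.~Cavalletti and F.~Santarcangelo,
Isoperimetric inequality under Measure-Contraction property, \emph{J. Funct. Anal.} 277 (2019).

\bibitem{EB} S.~Eriksson-Bique,
Characterizing spaces satisfying Poincar\'e inequalities and applications to differentiability, \emph{Geom. Funct. Anal.} 29 (2019).

\bibitem{KR} C.~Ketterer and T.~Rajala,
Failure of topological rigidity results for the measure contraction property, \emph{Potential Anal.} 42 (2015).

\bibitem{Klartag} B.~Klartag,
Needle decompositions in Riemannian geometry, \emph{Mem. Amer. Math. Soc.} 249 (2017).

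\bibitem{Milman} E.~Milman,
The Quasi Curvature-Dimension condition with applications to sub-Riemannian manifolds, \emph{Comm. Pure Appl. Math.} 74 (2021).

\bibitem{Ohta} S.~Ohta,
On the measure contraction property of metric measure spaces, \emph{Comment. Math. Helv.} 82 (2007).

\bibitem{RS} T.~Rajala and K.-T.~Sturm,
Non-branching geodesics and optimal maps in strong $\CD(K,\infty)$-spaces, \emph{Calc. Var. Partial Differential Equations} 50 (2014).

\bibitem{Schultz} T.~Schultz,
On one-dimensionality of metric measure spaces, \emph{Proc. Amer. Math. Soc.} 149 (2021).

\bibitem{Sturm} K.-T.~Sturm,
On the geometry of metric measure spaces. II, \emph{Acta Math.} 196 (2006).

\end{thebibliography}

\end{document}
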